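\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\va}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\lm}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\hA}{\widehat A}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Homogenization of Schr\"odinger equations with coefficients oscillating in space and time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study homogenization of the Schr\"odinger equation
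$$ i\pa_t u+c\,\dv\big(A(x/\va,t/\va^{\ell})\na u\big)=0,\qquad 0<\ell<\infty, $$
with periodic coefficients of arbitrary contrast, for which no uniform energy estimate is available. For $\ell\ne2$ we prove strong convergence along a set of $\va$ of density one. The exceptional set is empty for $C^\infty$ coefficients, but not in general for $C^k$ coefficients. For $\ell=2$ we identify the effective equation for almost every $c$ and prove convergence weakly in $c$. For smooth coefficients in one dimension, we prove strong convergence at almost every fixed $c$. When $c$ is swept monotonically in time, the solution averaged over the phase of the drive converges weakly as $\va\to0$. The limit evolution is then dissipative, with a loss given by an explicit formula of Landau--Zener type.
\end{abstract}

\section{Introduction}

This paper is concerned with the limit $\va\to0$ in the Cauchy problem
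\begin{equation}\label{eq}
i\pa_tu_\va+c\,\dv\big(A(x/\va,t/\ka^2)\na u_\va\big)=0\quad\text{in }\R^d\times(0,\infty),\qquad u_\va(0)=f\in L^2(\R^d),
\end{equation}
where $c>0$, $\ka=\va^{\ell/2}$ and $0<\ell<\infty$. Throughout, $A(y,s)$ is a measurable real symmetric $d\times d$ matrix, $1$-periodic in $(y,s)$, such that
\begin{equation}\label{cond}
\mu|\xi|^2\le A(y,s)\xi\cdot\xi\le\mu^{-1}|\xi|^2,\qquad |A(y,s)-A(y,s')|\le L|s-s'|
\end{equation}
for some $\mu,L>0$. The Lipschitz condition ensures that \eqref{eq} generates a unitary evolution. Unless stated otherwise, $A$ is only measurable in $y$. The function $u_\va(t/c)$ solves the equation with $c=1$ and coefficient $A(x/\va,t/(c\ka^2))$, so $1/c$ plays the role of the driving frequency.

The parabolic counterpart of \eqref{eq} was homogenized for every $\ell$ by Bensoussan, Lions and Papanicolaou \cite[Chapter 2]{BLP}. For $\ell<2$ the effective matrix is $\hA_\infty$, the average in $s$ of the elliptic homogenized matrices of $A(\cdot,s)$. For $\ell>2$ it is $\hA_0$, the elliptic homogenized matrix of $\overline A(y)=\int_0^1A(y,s)\,ds$. For $\ell=2$ it comes from a parabolic cell problem. Quantitative versions are due to Geng and Shen \cite{GS} and, for locally periodic coefficients, to Geng and Niu \cite{GN}.

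For Schr\"odinger equations whose coefficients do not oscillate in time, there are effective mass theorems \cite{AP} and sharp operator estimates \cite{Su,Do}. Time oscillations have been treated in lower order terms: see \cite{AV,Si} for oscillating potentials, and \cite{SW} for weak and slow forcing. When the principal part oscillates in time, the energy method only gives $\|\na u_\va(t)\|\le Ce^{Ct/\ka^2}\|\na f\|$. This reflects a real effect, since the drive can resonantly transfer mass from the macroscopic wave to wavelengths of order $\va$. Such resonances may be dense; see \cite{HKK} for a physical discussion. As far as we know, the homogenization of \eqref{eq} for general $A$ has remained open, even for smooth $A$. Our aim is to treat it in all three regimes.

We need some notation. For a complex symmetric matrix $M$ with $\im M\le0$, let $S(M)$ be the Fourier multiplier with symbol $e^{-iM\xi\cdot\xi}$. Thus $S(tM)f$ solves $i\pa_tu+\dv(M\na u)=0$. For $\im z<0$ and $\xi\in\R^d$, let $\chi=\chi(y,s;z)$ solve the cell problem
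\begin{equation}\label{cell}
i\pa_s\chi+z\dv_y\big(A(\xi+\na_y\chi)\big)=0\quad\text{in }\T^{d+1},\qquad\int_{\T^d}\chi\,dy=0,
\end{equation}
and define the complex symmetric matrix $\hA(z)$ by $\hA(z)\xi\cdot\xi=\int_{\T^{d+1}}\xi\cdot A(\xi+\na_y\chi)$. We show in Lemma \ref{le-cell} that
\begin{equation}\label{rep}
\hA(z)=\hA_\infty-\int_\R\frac{r}{z-r}\,d\nu(r),
\end{equation}
where $\nu$ is a finite measure with values in the nonnegative real symmetric matrices. This measure records the positions and strengths of the resonances.

Our first result concerns the case $\ell\ne2$.

\begin{theorem}\label{thm1}
Let $\ell\ne2$ and $c=1$. Put $\hA_*=\hA_\infty$ if $\ell<2$, and $\hA_*=\hA_0$ if $\ell>2$. There is a set $\mathcal E\subset(0,1)$, depending only on $A$ and $\ell$, with $|\mathcal E\cap(0,h)|/h\to1$ as $h\to0$, such that for all $f\in L^2(\R^d)$ and $T>0$,
\begin{equation}\label{thm1re}
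\sup_{0\le t\le T}\|u_\va(t)-S(t\hA_*)f\|_{L^2(\R^d)}\to0\qquad\text{as }\va\to0,\ \va\in\mathcal E.
\end{equation}
If $A\in C^\infty$, one may take $\mathcal E=(0,1)$. In that case, when $\widehat f$ is supported in $\{|\xi|\le R\}$, the left side of \eqref{thm1re} is at most $C(\va+\va^\ell+\va^{|\ell-2|})\|f\|_{L^2}$, where $C$ depends only on $A,\ell,R,T$.
\end{theorem}

Now let $\ell=2$. By Fatou's theorem, $\hA(c)=\lim_{\de\downarrow0}\hA(c-i\de)$ exists for almost every $c>0$. Let $\Sigma$ be the set of $c>0$ for which it exists and is real. Up to a null set, $\Sigma$ is where the absolutely continuous part of $\nu$ has zero density.

\begin{theorem}\label{thm2}
Let $\ell=2$, let $u^c_\va$ solve \eqref{eq}, and put $u_0^c(t)=S(tc\hA(c))f$. Let $I\subset(0,\infty)$ be a compact interval and $T>0$.
\begin{enumerate}
\item[(i)] For each $t>0$, $u^c_\va(t)\rightharpoonup u^c_0(t)$ weakly in $L^2(I\times\R^d;dc\,dx)$ as $\va\to0$.
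\item[(ii)] We have $\int_{I\cap\Sigma}\sup_{0\le t\le T}\|u^c_\va(t)-u_0^c(t)\|^2_{L^2}\,dc\to0$. If $f\neq0$, $t>0$ and $J\subset I\setminus\Sigma$ has positive measure, no subsequence of $u_\va^c(t)$ converges strongly in $L^2(J\times\R^d)$.
\item[(iii)] For almost every $c>0$ that satisfies
\begin{equation}\label{thin}
\tr\nu([c-r,c+r])=O(r^{1+\gamma})\ \text{ as }r\to0,\quad\text{for some }\gamma>0,
\end{equation}
we have $\sup_{0\le t\le T}\|u^c_\va(t)-u_0^c(t)\|_{L^2}\to0$ as $\va\to0$, for all $f$ and $T$.
\item[(iv)] If $d=1$ and $A\in C^\infty$, then \eqref{thin} holds for almost every $c>0$.
\end{enumerate}
\end{theorem}

For $d\ge2$ we do not know whether $\Sigma$ always has full measure, or whether convergence always holds at almost every fixed $c$. Neither issue arises when the frequency drifts. Consider
\begin{equation}\label{chirp}
i\pa_tu^\theta_\va+c(t)\dv\big(A(x/\va,t/\va^2+\theta)\na u^\theta_\va\big)=0,\qquad u_\va^\theta(t_0)=f,
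\end{equation}
where $\theta\in[0,1]$ is the phase of the drive. A coefficient $A(x/\va,\phi(t)/\va^2+\theta)$ with $\phi'>0$ reduces to this form when $\phi$ is taken as the time variable.

\begin{theorem}\label{thm3}
Let $c(t)$ be real analytic near $[t_0,t_1]$, with $c>0$ and $c'\ne0$, and let $\varsigma$ be the sign of $c'$. Assume that for some $\gamma\in(0,1/4]$,
\begin{equation}\label{reg}
\tr\nu([c(t_j)-r,c(t_j)+r])=O(r^\gamma)\ \text{ as }r\to0,\qquad j=0,1.
\end{equation}
Then $M=\lim_{\de\downarrow0}\int_{t_0}^{t_1}c(t-i\varsigma\de)\hA(c(t-i\varsigma\de))\,dt$ exists,
\begin{equation}\label{LZ}
\im M=-\pi\int_{c([t_0,t_1])}\frac{r^2}{|c'(c^{-1}(r))|}\,d\nu(r),
\end{equation}
and for every $f\in L^2(\R^d)$,
\begin{equation}\label{thm3re}
\int_0^1u^\theta_\va(t_1)\,d\theta\rightharpoonup S(M)f\quad\text{weakly in }L^2(\R^d)\text{ as }\va\to0 .
\end{equation}
If $\widehat f$ and $\widehat g$ are supported in $\{|\xi|\le R\}$, the error in \eqref{thm3re}, tested against $g$, is at most $C\va^{\gamma/5}\|f\|_{L^2}\|g\|_{L^2}$, with $C$ independent of $\va,f,g$.
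\end{theorem}

Condition \eqref{reg} concerns only the two endpoints. By the Vitali covering lemma, the values of $c$ at which it fails for every $\gamma$ form a set of Hausdorff dimension zero. Nothing is assumed about the resonances crossed in between. If $\nu(c([t_0,t_1]))=0$, then $S(M)$ is unitary, and \eqref{thm3re} implies $\int_0^1\|u_\va^\theta(t_1)-S(M)f\|^2d\theta\to0$. Otherwise the effective evolution loses mass, although every $u^\theta_\va$ conserves it.

The last theorem shows that exceptional sets are needed in Theorems \ref{thm1} and \ref{thm2}, and that the loss in Theorem \ref{thm3} does occur.

\begin{theorem}\label{thm4}
Let $d=1$.
\begin{enumerate}
\item[(i)] There is a real analytic $A$ with $\hA(z)=1+\frac18(1-4\pi^2z^2)^{-1}$. For $\ell=2$ and $c=1/(2\pi)$, the solution of \eqref{eq} satisfies $u_\va(t)\rightharpoonup0$ for all $f$ and all $t>0$. If $c(t_*)=1/(2\pi)$ for some $t_*\in(t_0,t_1)$ in Theorem \ref{thm3}, then $\im M=-(64\pi|c'(t_*)|)^{-1}$.
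\item[(ii)] For each integer $k\ge1$ there is $A\in C^k$ such that, for $2<\ell<2+\frac1{4k+4}$, one cannot take $\mathcal E=(0,1)$ in Theorem \ref{thm1}.
\end{enumerate}
\end{theorem}

The proofs use no uniform bound on $\na u_\va$. For $\im c<0$ the equation is parabolic. There we keep $\lm=\ka^2/\va^2$ as a parameter and compare with a $\lm$-dependent effective equation, uniformly in $\lm$. This technique is from \cite{GS}, and from \cite{GN} for slowly varying coefficients; we need in addition the explicit dependence on $\im c$. Since the Hamiltonian is nonnegative, the propagator is a contraction for $\im c\le0$ and is holomorphic for $\im c<0$. This lets us return to real $c$. Continuation in the mass, with conclusions for almost every real value, goes back to Feldman \cite{Fe} and Nelson \cite{Ne}. Representations like \eqref{rep} are classical for composites and for advection--diffusion \cite{GP,AM}.

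For $\ell\ne2$, a scaling identity turns averages in $c$ into averages in $\va$. For Theorem \ref{thm3}, we observe that after averaging in $\theta$, a translation of $c(\cdot)$ only moves the endpoints $t_0,t_1$. A chaining argument gives continuity in the endpoints uniformly in $\va$, and this removes the average over translations. Formula \eqref{LZ} is an infinite-dimensional Floquet analogue of the Brundobler--Elser formula \cite{BE} for linear crossings of finitely many levels. That formula was derived using complex time in \cite{Sh} and by perturbation series in \cite{DS}.

Section 2 collects the facts we need on the cell problem and reduces the equation to the torus. Section 3 treats complex $c$. Sections 4 to 7 contain the proofs of the four theorems. Norms and inner products without subscripts are those of $L^2$, and the Fourier transform is unitary.

\section{Preliminaries}

\subsection{The cell problem}

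Let $V$ be the space of complex $v\in L^2(\T;H^1(\T^d))$ with $\int_{\T^d}v\,dy=0$, equipped with $\langle v,w\rangle_V=\int_{\T^{d+1}}A\na v\cdot\na\overline w$. Define $\chi^\infty\in V$ by $\langle\chi^\infty,w\rangle_V=-\int_{\T^{d+1}}A\xi\cdot\na\overline w$ for all $w\in V$. For each $s$, this is the elliptic corrector of $A(\cdot,s)$.

\begin{lemma}\label{le-cell}
For $\im z<0$, problem \eqref{cell} has a unique solution in $V$. It is holomorphic in $z$ with values in $V\cap H^1(\T;H^{-1})$, and
\begin{equation}\label{chibd}
\|\chi\|_V+(1+|z|)^{-1/2}\sup_s\|\chi(\cdot,s)\|\le C|\xi|\frac{|z|}{|\im z|},
\end{equation}
where $C$ depends only on $d,\mu$. Moreover \eqref{rep} holds, and
\begin{equation}\label{imag}
\im\big(z\hA(z)\big)=(\im z)\Big(\hA_\infty+\int_\R\frac{r^2}{|z-r|^2}\,d\nu(r)\Big)\le0 .
\end{equation}
For fixed $z$, $\hA(\lm z)\to\hA_\infty$ as $\lm\to\infty$, and $\hA(\lm z)\to\hA_0$ as $\lm\downarrow0$.
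\end{lemma}

\begin{proof}
Define $B$ on $V\cap H^1(\T;H^{-1})$ by $\langle Bv,w\rangle_V=\langle i\pa_sv,w\rangle$. When $A$ is the identity, $B$ is a real Fourier multiplier on its maximal domain, and hence self-adjoint. Passing to an equivalent inner product changes neither the symmetry of $B$ nor the domain of its adjoint. So $B$ is self-adjoint for every $A$.

Problem \eqref{cell} reads $(z-B)\chi=z\chi^\infty$. Therefore
\begin{equation}\label{res}
\chi=z(z-B)^{-1}\chi^\infty .
\end{equation}
This gives existence, uniqueness, holomorphy and the bound in $V$. By the equation, $\|\pa_s\chi\|_{L^2H^{-1}}\le C|z|(|\xi|+\|\chi\|_V)$. The rest of \eqref{chibd} then follows from
$$\sup_s\|\chi(\cdot,s)\|^2\le C\|\chi\|_V\big(\|\chi\|_V+\|\pa_s\chi\|_{L^2H^{-1}}\big).$$

The spectral measure of $\chi^\infty$ with respect to $B$ is a nonnegative quadratic form in $\xi$. We denote it by $\nu\xi\cdot\xi$. Then
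$$\hA(z)\xi\cdot\xi=\int_{\T^{d+1}}A\xi\cdot\xi-\langle\chi,\chi^\infty\rangle_V=\int_{\T^{d+1}}A\xi\cdot\xi-\int_\R\frac z{z-r}\,d\nu(r)\xi\cdot\xi .$$
Since $\hA_\infty\xi\cdot\xi=\int A\xi\cdot\xi-\|\chi^\infty\|_V^2$, we obtain \eqref{rep} and then \eqref{imag}. By dominated convergence, the two limits are $\hA_\infty$ and $\int A-\nu(\{0\})$. The kernel of $B$ consists of the functions independent of $s$. The projection of $\chi^\infty$ onto it is the elliptic corrector of $\overline A$. Hence $\int A-\nu(\{0\})=\hA_0$.
\end{proof}

\subsection{Reduction to the torus}

For $\xi\in\R^d$ and $v,w\in H^1(\T^d)$, put
$$Dv=\va^{-1}\na v+i\xi v,\qquad\mathfrak h_t(v,w)=\int_{\T^d}A(y,t/\ka^2+\theta)Dv\cdot\overline{Dw}\,dy .$$
Write $v^\perp=v-\int_{\T^d}v$. By Fourier series,
\begin{equation}\label{poin}
\|v^\perp\|\le\va\|Dv\|\qquad\text{if }\va|\xi|\le1 .
\end{equation}
For a continuous function $c(t)$ with $\im c\le0$, we consider
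\begin{equation}\label{fiber}
i\langle\pa_t\psi,v\rangle=c(t)\,\mathfrak h_t(\psi,v)\qquad\text{for all }v\in H^1(\T^d).
\end{equation}

\begin{lemma}\label{le-prop}
For data in $H^1$ at time $\tau$, equation \eqref{fiber} has a unique solution $\psi(t)=U(t,\tau)\psi(\tau)$ in $L^\infty_{loc}([\tau,\infty);H^1)$, and
\begin{equation}\label{energy}
\|\psi(t)\|\le\|\psi(\tau)\|,\qquad\mathfrak h_t(\psi(t),\psi(t))\le e^{L(t-\tau)/(\mu\ka^2)}\,\mathfrak h_\tau(\psi(\tau),\psi(\tau)).
\end{equation}
For real $c$, $U$ extends to a unitary propagator. The solution $\psi(t)\in L^2$ depends continuously on $\va,\ka,\xi,\theta$ and on $c$ in the uniform norm. If $c$ depends holomorphically on a parameter, with $\im c\le0$, then so does $\psi(t)$. The same statements hold for \eqref{eq} and \eqref{chirp} on $\R^d$.
\end{lemma}

\begin{proof}
In a Galerkin space, let $H(t)\ge0$ represent $\mathfrak h_t$. From $i\psi'=cH\psi$ we get
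\begin{align*}
\tfrac d{dt}\|\psi\|^2&=2(\im c)\,\mathfrak h_t(\psi,\psi)\le0,\\
\tfrac d{dt}\mathfrak h_t(\psi,\psi)&=2(\im c)\|H\psi\|^2+\langle H'\psi,\psi\rangle\le L\mu^{-1}\ka^{-2}\mathfrak h_t(\psi,\psi).
\end{align*}
Passing to the limit gives a solution satisfying \eqref{energy}. The first identity holds for every solution in $L^2_{loc}H^1$, which gives uniqueness. For real $c$ the norm is conserved and one can also solve backwards, so $U$ is unitary.

For continuity, test the equation for the difference of two solutions with that difference and use \eqref{energy}. Finally, the Galerkin approximations are holomorphic in the parameter, are bounded in $L^2$, and converge weakly at each $t$. Their limit is holomorphic by Vitali's theorem. The proof on $\R^d$ is identical.
\end{proof}

From now on $\psi=\psi(t,\xi)$ denotes the solution of \eqref{fiber} with initial value $1$, and $\alpha=\int_{\T^d}\psi\,dy$. Thus $|\alpha|\le1$, and
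\begin{equation}\label{unit}
\|\psi-\beta\|^2=2\re(1-\alpha\overline\beta)\qquad\text{if $c$ is real, $\beta\in\mathbb C$ and $|\beta|=1$.}
\end{equation}
Suppose $\widehat f$ and $\widehat g$ are supported in $\{|\xi|\le R\}$ and $\va R\le1$. By uniqueness,
$$u_\va(t,x)=(2\pi)^{-d/2}\int e^{ix\cdot\xi}\,\widehat f(\xi)\,\psi(t,\xi)(x/\va)\,d\xi .$$
The balls of radius $R$ centered at the points $2\pi n/\va$, $n\in\Z^d$, are disjoint. Hence
\begin{equation}\label{bloch}
\langle u_\va(t),g\rangle=\int\alpha\,\widehat f\,\overline{\widehat g}\,d\xi,\qquad
\|u_\va(t)-S(M)f\|^2=\int|\widehat f|^2\,\|\psi-e^{-iM\xi\cdot\xi}\|^2\,d\xi .
\end{equation}
All the solution operators are contractions. It therefore suffices to prove convergence when $\widehat f$ and $\widehat g$ are bounded and compactly supported.

Let $c$ be real, $|c|\le K$, $|\xi|\le R\le1/\va$, and $0\le t-\tau\le\ka^2$. By \eqref{energy}, $\|D\psi\|\le C$. Hence $\|\psi^\perp\|\le C\va$ and $|\alpha'|=|c\,\mathfrak h_t(\psi,1)|\le C$. This gives
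\begin{equation}\label{period}
\|U(t,\tau)1-1\|\le C(\va+\ka^2)\qquad\text{for }|t-\tau|\le\ka^2,
\end{equation}
where $C$ depends only on $\mu,L,K,R$.

When $c$ is constant we take $\tau=\theta=0$ and $\ka=\va^{\ell/2}$, and write $\psi^c_\va,\alpha^c_\va$. For $c>0$ and a real symmetric matrix $P$, set
$$E_\va(c,P;R,T)=\sup_{0\le t\le T}\int_{|\xi|\le R}\|\psi^c_\va(t,\xi)-e^{-itcP\xi\cdot\xi}\|^2\,d\xi .$$
By \eqref{bloch}, we have $u_\va\to S(tcP)f$ in $C([0,T];L^2)$ for all $f,T$ if and only if $E_\va(c,P;R,T)\to0$ for all $R,T$.

\begin{lemma}\label{le-E}
For $b>0$,
\begin{equation}\label{scale}
E_{b\va}(c,P;R,T)=b^{-d}E_\va(b^{\ell-2}c,P;bR,b^{-\ell}T).
\end{equation}
If $0<c\le K$ and $\va R\le1$, then, with $C$ depending only on $d,\mu,L,K,R,T$,
\begin{equation}\label{supt}
E_\va(c,P;R,T)\le C\int_0^{2T}\!\!\int_{|\xi|\le R}\|\psi_\va^c-e^{-itcP\xi\cdot\xi}\|^2\,d\xi\,dt+C(\va+\ka^2)^2(1+|P|)^2 .
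\end{equation}
\end{lemma}

\begin{proof}
In the variable $s=t/\va^\ell$, equation \eqref{fiber} depends only on $c\va^{\ell-2}$ and $\va\xi$. Thus $\psi^c_{b\va}(t,\xi)=\psi_\va^{b^{\ell-2}c}(b^{-\ell}t,b\xi)$, which gives \eqref{scale}.

Let $e(t)=\|\psi^c_\va(t,\xi)-e^{-itcP\xi\cdot\xi}\|$. For integers $n\ge0$ we have $U(t+n\ka^2,0)=U(t,0)U(n\ka^2,0)$. Since $U(t,0)$ is unitary,
$$|e(t+n\ka^2)-e(n\ka^2)|\le e(t).$$
Averaging over $t\in[0,T]$ gives $e(n\ka^2)\le\frac2T\int_0^{2T}e$ whenever $n\ka^2\le T$. Now use the same inequality for $0\le t\le\ka^2$, where \eqref{period} bounds $e(t)$. This yields \eqref{supt}.
\end{proof}

\subsection{Two facts from function theory}

We use Kolmogorov's inequality (see \cite[Chapter III]{Ga}) in the following form. If $m$ is a finite complex measure on $\R$ and $I$ is a bounded interval, then
\begin{equation}\label{kolm}
\sup_{\de>0}\int_I\Big|\int_\R\frac{dm(r)}{c-i\de-r}\Big|^{1/2}dc\le C_I\,|m|(\R)^{1/2}.
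\end{equation}

Next consider the half-disc $\{|\sigma|<\rho,\ \im\sigma<0\}$, and let $0<\de\le\rho/2$. By reflection, harmonic measure with pole at $-i\de$ has density
\begin{equation}\label{hm}
\frac1\pi\Big(\frac\de{x^2+\de^2}-\frac{\de\rho^2}{\rho^4+\de^2x^2}\Big)
\end{equation}
on the diameter, and has mass $\frac4\pi\arctan(\de/\rho)$ on the arc. Hence a harmonic function $F\ge0$, continuous up to the boundary, satisfies
\begin{equation}\label{harn}
\int_{-\de}^\de F(x)\,dx\le4\pi\de\,F(-i\de).
\end{equation}

\section{Approximation of the damped equation}

In this section $\lm=\ka^2/\va^2$. The constants in the next lemma do not depend on $\lm$.

\begin{lemma}\label{le-app}
Let $K,R\ge1$, $|\xi|\le R$, $0<\de\le1$ and $\va+\ka\le\de/(4KR)$. Let $c\in C^1([\tau,\tau+T])$ satisfy $|c|+|c'|\le K$ and $\im c\le-\de$. Put $\psi(t)=U(t,\tau)1$ and
$$\beta(t)=\exp\Big(-i\int_\tau^tc\,\hA(\lm c)\xi\cdot\xi\,dt'\Big).$$
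Then for $\tau\le t\le\tau+T$,
\begin{equation}\label{app1}
\|\psi(t)-\beta(t)\|\le C(\va+\ka)\de^{-3/2}.
\end{equation}
If also $t-\tau\le K\de$, then
\begin{equation}\label{app2}
|\alpha(t)-\beta(t)|\le C(t-\tau)^{1/2}(\va+\ka)\de^{-3/2}+C\ka^2\de^{-2}.
\end{equation}
Here $C$ depends only on $d,\mu,K,R,T$.
\end{lemma}

\begin{proof}
Put $z(t)=\lm c(t)$, $s(t)=t/\ka^2+\theta$ and $\chi(t)=\chi(\cdot,s(t);z(t))$. Define
$$q(t)=\int_{\T^d}\xi\cdot A(y,s(t))(\xi+\na\chi(t))\,dy,\qquad\Gamma(t)=\exp\Big(-i\int_\tau^tc\,q\,dt'\Big).$$
We compare $\psi$ with $\widetilde\psi=\Gamma(1+i\va\chi)$.

\noindent\textbf{Step 1. Bounds for $\chi$ and $\Gamma$.} By \eqref{chibd},
\begin{equation}\label{a1}
\va\|\chi(t)\|\le C(\va+\ka)/\de\le C .
\end{equation}
Let $J$ be a time interval of length at most $\ka^2$, and let $z_J$ be the value of $z$ at its left endpoint. On the disc $|z-z_J|\le\lm\de/2$ we have $\|\chi(z)\|_V\le C/\de$. Hence $\chi(z)=\sum_j(z-z_J)^j\chi_j$ with $\|\chi_j\|_V\le C\de^{-1}(\lm\de/2)^{-j}$. On $J$ we have $|z(t)-z_J|\le K\lm\ka^2\le\lm\de/4$. Summing the series gives
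\begin{equation}\label{a2}
\begin{gathered}
\|\chi\|_{L^2(J;H^1)}\le C\ka\de^{-1},\qquad\lm\|\pa_z\chi\|_{L^2(J;H^1)}\le C\ka\de^{-2},\\
\|\chi(t)-\chi(\cdot,s(t);z_J)\|_{L^2(J;H^1)}\le C\ka^3\de^{-2}.
\end{gathered}
\end{equation}
The series also justifies the identity $\pa_t\chi=\ka^{-2}\pa_s\chi+z'\pa_z\chi$ in $L^2(J;H^{-1})$.

If $|J|=\ka^2$, then both $\int_Jc\,q$ and $\int_Jc\,\hA(z)\xi\cdot\xi$ equal $\ka^2\lm^{-1}z_J\hA(z_J)\xi\cdot\xi+O(\ka^4\de^{-2})$. If $|J|<\ka^2$, both are $O(\ka^2\de^{-1})$. The exponents of $\Gamma$ and $\beta$ therefore differ by $O(\ka^2\de^{-2})$. Since $|\beta|\le1$ by \eqref{imag},
\begin{equation}\label{a3}
|\Gamma-\beta|\le C\ka^2\de^{-2},\qquad|\Gamma|\le C .
\end{equation}

\noindent\textbf{Step 2. The residual.} Let $\mathcal R(v)=i\langle\pa_t\widetilde\psi,v\rangle-c\,\mathfrak h_t(\widetilde\psi,v)$. Since $D\widetilde\psi=\Gamma\big(i(\xi+\na\chi)-\va\chi\xi\big)$,
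$$\Gamma^{-1}\mathfrak h_t(\widetilde\psi,v)=\frac i\va\int A(\xi+\na\chi)\cdot\na\overline v+\int\xi\cdot A(\xi+\na\chi)\,\overline v-\va\int\chi A\xi\cdot\overline{Dv}.$$
By \eqref{cell} and $\va\ka^{-2}z=c/\va$,
$$\Gamma^{-1}i\langle\pa_t\widetilde\psi,v\rangle=cq\int(1+i\va\chi)\overline v+\frac{ic}\va\int A(\xi+\na\chi)\cdot\na\overline v-\va z'\int\pa_z\chi\,\overline v .$$
The terms of order $1/\va$ cancel. Using the definition of $q$ and $\int\chi\,dy=0$, we find
$$\Gamma^{-1}\mathcal R(v)=\int\big\{-c\,\xi\cdot A(\xi+\na\chi)+i\va cq\chi-\va z'\pa_z\chi\big\}\overline{v^\perp}+c\va\int\chi A\xi\cdot\overline{Dv}.$$
By \eqref{poin}, \eqref{a1} and \eqref{a3}, it follows that $|\mathcal R(v)|\le\varrho(t)\|Dv\|$, where
$$\varrho=C\va\big(1+\|\na\chi\|+\va\lm\|\pa_z\chi\|\big).$$
By \eqref{a2}, $\int_\tau^t\varrho^2\le C\va^2\de^{-2}(t-\tau+\ka^2)$.

\noindent\textbf{Step 3. The energy estimate.} The difference $w=\psi-\widetilde\psi$ satisfies $w(\tau)=-i\va\chi(\tau)$ and
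$$\tfrac12\tfrac d{dt}\|w\|^2\le-\mu\de\|Dw\|^2+\varrho\|Dw\|.$$
Hence
$$\|w(t)\|^2+\de\int_\tau^t\|Dw\|^2\le C(\va+\ka)^2\de^{-2}\Big(1+\frac{t-\tau}\de\Big).$$
Together with \eqref{a1} and \eqref{a3}, this proves \eqref{app1}.

The function $\alpha-\Gamma=\int w\,dy$ vanishes at $\tau$ and satisfies $i(\alpha-\Gamma)'=c\,\mathfrak h_t(w,1)-\mathcal R(1)$. So $|\alpha-\Gamma|\le C\int_\tau^t(\|Dw\|+\varrho)$. The Cauchy--Schwarz inequality and \eqref{a3} now give \eqref{app2}.
\end{proof}

\begin{lemma}\label{le-weak}
Put $P(c)=\hA_*$ if $\ell\ne2$, and $P(c)=\hA(c)$ if $\ell=2$. For all $t\ge0$ and $\xi\in\R^d$, as $\va\to0$,
\begin{equation}\label{wk}
\alpha^c_\va(t,\xi)\to e^{-itcP(c)\xi\cdot\xi}\quad\text{weakly-$*$ in }L^\infty(\R;dc).
\end{equation}
If $P(c)$ is real on a bounded measurable set $J\subset(0,\infty)$, then for all $R,T$,
\begin{equation}\label{st}
\int_JE_\va(c,P(c);R,T)\,dc\to0 .
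\end{equation}
\end{lemma}

\begin{proof}
The function $c\mapsto\alpha_\va^c(t,\xi)$ is holomorphic in the lower half-plane, continuous up to the real line, and bounded by $1$. By \eqref{app1} and Lemma \ref{le-cell}, it converges to $e^{-itcP(c)\xi\cdot\xi}$ at each point with $\im c<0$. A bounded holomorphic function is the Poisson integral of its boundary values, and the Poisson kernels span a dense subspace of $L^1(\R)$. This proves \eqref{wk}.

By \eqref{unit} and \eqref{wk}, $\int_J\|\psi^c_\va-e^{-itcP(c)\xi\cdot\xi}\|^2dc\to0$ for each $t,\xi$. Since $E_\va$ is bounded by a constant depending only on $d$ and $R$, \eqref{st} follows from \eqref{supt} and dominated convergence.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

\noindent\textbf{Step 1. General coefficients.} By \eqref{scale}, the substitution $c=b^{\ell-2}$, and \eqref{st},
$$\int_{1/2}^1E_{b\va}(1,\hA_*;R,T)\,db\le2^d\int_{1/2}^1E_\va(b^{\ell-2},\hA_*;R,2^\ell T)\,db\to0 .$$
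Let $\Phi(\va)=\sum_{k\ge1}2^{-k}\min\{1,E_\va(1,\hA_*;k,k)\}$. Summing over dyadic intervals, we get
$$m(h):=\sup_{0<h'\le h}\frac1{h'}\int_0^{h'}\Phi\to0\qquad\text{as }h\to0 .$$
Set $\mathcal E=\{\va\in(0,1):\Phi(\va)\le m(2\va)^{1/2}\}$. By Chebyshev's inequality, $|(h/2,h)\setminus\mathcal E|\le h\,m(h)^{1/2}$. So $\mathcal E$ has density one at $0$. Along $\mathcal E$ we have $E_\va(1,\hA_*;R,T)\to0$ for all $R,T$. This is \eqref{thm1re}.

\noindent\textbf{Step 2. Approximate correctors for smooth coefficients.} Let $A\in C^\infty$, $\omega=\va^{|\ell-2|}=\min\{\lm,\lm^{-1}\}$, and $\mathcal K=i\lm^{-1}\pa_s+\dv(A\na)$. In this step, $O(\cdot)$ refers to every $C^k(\T^{d+1})$ norm. We claim that if $F=O(1)$ and $\int F\,dy=0$, then for each $N$ there is $w=O(1)$ with $\int w\,dy=0$ and
\begin{equation}\label{approxinv}
\mathcal Kw=F+O(\omega^N).
\end{equation}
The remainder again has zero mean in $y$, so by iteration it suffices to take $N=1$. If $\ell<2$, solve $\dv(A\na w)=F$ for each $s$. If $\ell>2$, solve
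$$\dv(\overline A\na w_0)=\int_0^1F\,ds,\qquad i\pa_sw_1=F-\dv(A\na w_0),\qquad w_1|_{s=0}=0,$$
with $w_0=w_0(y)$, and take $w=w_0+\lm w_1$. This proves the claim.

Apply \eqref{approxinv} with $\omega^N\le\va^2$ and $F=-\dv(A\xi)$, and call the result $\chi$. Put $q(s)=\int\xi\cdot A(\xi+\na\chi)\,dy$. Up to $O(\omega)$, $\chi$ is the elliptic corrector of $A(\cdot,s)$ if $\ell<2$, and of $\overline A$ if $\ell>2$. Thus $\int_0^1q=\hA_*\xi\cdot\xi+O(\omega)$. Apply \eqref{approxinv} again with
$$F=\dv(A\xi\chi)+\xi\cdot A(\xi+\na\chi)-q,$$
and call the result $\zeta$.

\noindent\textbf{Step 3. The error.} Let $\Psi=1+i\va\chi+\va^2\zeta$ and
$$\Gamma(t)=\exp\Big(-i\int_0^tq(t'/\ka^2)\,dt'\Big)=e^{-it\hA_*\xi\cdot\xi}+O(\omega+\ka^2).$$
The function $\Gamma(t)\Psi(y,t/\ka^2)$ solves \eqref{fiber} with residual
$$\Gamma\big\{q\Psi+\va^{-2}\mathcal K\Psi+i\va^{-1}\big(\dv(A\xi\Psi)+\xi\cdot A\na\Psi\big)-(A\xi\cdot\xi)\Psi\big\}.$$
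By the choice of $\chi$ and $\zeta$, this is $O(\va)$ uniformly for $|\xi|\le R$ and $t\le T$. Duhamel's formula and unitarity give $\|\psi-e^{-it\hA_*\xi\cdot\xi}\|\le C(\va+\ka^2+\omega)$. In view of \eqref{bloch}, the proof is complete.\qed

\section{Proof of Theorem \ref{thm2}}

\begin{proof}[\textbf{Proof of (i) and (ii)}]
Part (i) follows from \eqref{wk} and \eqref{bloch} by testing with products of a function of $c$ and a function of $x$. The first half of (ii) follows from \eqref{st}.

For almost every $c\in I\setminus\Sigma$, the matrix $\im\hA(c)$ is nonpositive and nonzero. Then $\im\hA(c)\xi\cdot\xi<0$ for almost every $\xi$, so $\|u_0^c(t)\|<\|f\|=\|u_\va^c(t)\|$. On $J\times\R^d$ the weak limit thus has strictly smaller norm, which rules out strong convergence.
\end{proof}

\begin{proof}[\textbf{Proof of (iii)}]
The set where \eqref{thin} holds is a countable union of sets
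$$Z=\big\{c\in[1/K,K]:\ \tr\nu([c-r,c+r])\le Kr^{1+\gamma}\text{ for all }r>0\big\},\qquad0<\gamma<1 .$$
Fix one of them. For $c\in Z$ we have $\int|c-r|^{-1}d\tr\nu(r)\le C$, so $\hA(c)$ is real and bounded.

Let $\de=\va^{1/2}$. Cover $Z$ by $O(1/\de)$ intervals $I_j=[x_j-\de,x_j+\de]$, each meeting $Z$, and put $z_j=x_j-i\de$. For $c\in Z\cap I_j$, formula \eqref{rep} and a dyadic decomposition give
$$|\hA(z_j)-\hA(c)|\le C\de\int\frac{|r|\,d\tr\nu(r)}{(\de+|c-r|)|c-r|}\le C\de^\gamma .$$
Write $\beta(z)=e^{-itz\hA(z)\xi\cdot\xi}$, where $t\le2T$ and $|\xi|\le R$. Then $|\beta(z_j)-\beta(c)|\le C\de^\gamma$ on $Z\cap I_j$.

The function $F_j(z)=\re\big(1-\alpha_\va^z\,\overline{\beta(z_j)}\big)$ is nonnegative and harmonic in the lower half-plane. By \eqref{app1},
$$F_j(z_j)\le1-|\beta(z_j)|^2+C\va\de^{-3/2}\le C(\de^\gamma+\va^{1/4}).$$
By \eqref{unit} and \eqref{harn},
$$\int_{Z\cap I_j}\|\psi_\va^c-\beta(c)\|^2dc\le2\int_{I_j}F_j+C\de^{1+\gamma}\le C\de(\de^\gamma+\va^{1/4}).$$
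Summing over $j$ and using \eqref{supt}, we obtain
$$\int_ZE_\va(c,\hA(c);R,T)\,dc\le C(\va^{\gamma/2}+\va^{1/4}).$$
This is summable over $\va=2^{-k}$. So for almost every $c\in Z$ we have $E_{2^{-k}}(c,\hA(c);R,T)\to0$ for all $R,T$. Since $\ell=2$, the identity \eqref{scale} leaves $c$ unchanged, and it extends this convergence to all $\va\to0$.
\end{proof}

Part (iv) rests on a cancellation that is special to one dimension. The change of variables below is a standard first step in reducing Schr\"odinger operators on the circle; see, for example, \cite{FP}. We write $a=A(y,s)$, and $\chi$ for the solution of \eqref{cell} with $\xi=1$ and $z=c-i\de$. It is smooth by parabolic regularity. In the rest of this section, $L^2$ norms are taken over both variables.

\begin{lemma}\label{le-1d}
Let $d=1$ and $a\in C^\infty$. For $c\in I$ and $0<\de\le1$,
\begin{equation}\label{H2}
\|\pa_y^2\chi\|\le C\de^{-1/2}(1+\|\chi\|),
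\end{equation}
where $C$ depends only on $a$ and $I$.
\end{lemma}

\begin{proof}
Set
$$h(s)=\int_0^1a^{-1/2}dy,\qquad X=\frac1{h(s)}\int_0^ya^{-1/2}dy',\qquad\tau=\int_0^sh^{-2}ds' .$$
The map $(y,s)\mapsto(X,\tau)$ is a diffeomorphism of $\T^2$ onto a torus, and
$$h^2(i\pa_s+z\pa_ya\pa_y)=i\pa_\tau+z\pa_X^2+\big(z\pa_X\log a^{1/2}+ih^2\pa_sX\big)\pa_X .$$
Let $p(\tau)$ be the mean in $X$ of $h^2\pa_sX$. Let $g$ be a smooth real periodic function with $2\pa_Xg=h^2\pa_sX-p$. Then $v=(ha^{1/2})^{1/2}e^{ig/z}\chi$ satisfies
\begin{equation}\label{red}
i\pa_\tau v+z(\pa_X^2+W_z)v+ip\,\pa_Xv=F_z .
\end{equation}
Here $F_z$ is bounded in $C^\infty$, and $W_z$ is a polynomial in $1/z$ with smooth coefficients.

For real $z$, the operator $i\pa_s+z\pa_ya\pa_y$ is symmetric with respect to $dy\,ds=h^3a^{1/2}dX\,d\tau$. The operator in \eqref{red} is therefore symmetric with respect to $dX\,d\tau$. Hence $W_c$ is real. Also $W_z-W_c=O(\de)$.

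Let $H=\pa_X^2+W_c$. Integration by parts gives
$$\re\langle\pa_\tau v+p\,\pa_Xv,Hv\rangle=-\frac12\int(\pa_\tau W_c+p\,\pa_XW_c)|v|^2,\qquad\langle F_z,Hv\rangle=\langle HF_z,v\rangle .$$
Pair \eqref{red} with $Hv$ and take imaginary parts. We get
$$\de\|Hv\|^2\le C\big(\|v\|^2+\|v\|+\de\|v\|\|Hv\|\big).$$
Thus $\de\|\pa_X^2v\|^2\le C(1+\|v\|^2)$. Changing variables back gives \eqref{H2}.
\end{proof}

\begin{proof}[\textbf{Proof of (iv)}]
Let $\Pi_N$ be the projection onto the spatial Fourier modes $|n|\le N$. Take $N=C_1\de^{-1/4}$ with $C_1$ large. By \eqref{H2}, $\|\chi-\Pi_N\chi\|\le\frac12(1+\|\chi\|)$. Hence $\|\chi\|\le1+2\|\Pi_N\chi\|$, and
\begin{equation}\label{b1}
\de\|\chi\|_V^2\le C\de\|\chi\|\,\|\pa_y^2\chi\|\le C\de^{1/2}\big(1+\|\Pi_N\chi\|^2\big).
\end{equation}
Denote space-time Fourier coefficients by $[\,\cdot\,]_{n,m}$. For $n\ne0$, define functionals on $V$ by
$$\Lambda_{n,m}(v)=[v]_{n,m}\ \text{ if }|m|\le n^2,\qquad\Lambda_{n,m}(v)=\frac nm[a\pa_yv]_{n,m}\ \text{ if }|m|>n^2 .$$
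Then $\|\Lambda_{n,m}\|\le C|n|/(n^2+|m|)$, so $\sum_m\|\Lambda_{n,m}\|^2\le C$ for each $n$. The cell equation reads $m[\chi]_{n,m}=inz[a+a\pa_y\chi]_{n,m}$. Therefore
\begin{equation}\label{b2}
\|\Pi_N\chi\|^2\le C+C\sum_{0<|n|\le N}\sum_m|\Lambda_{n,m}(\chi)|^2 .
\end{equation}

By \eqref{res}, the spectral theorem and \eqref{kolm}, every bounded functional $\Lambda$ on $V$ satisfies $\int_I|\Lambda(\chi)|^{1/2}dc\le C\|\Lambda\|^{1/2}$. Apply this to finite sums $\sum\pm\Lambda_{n,m}$ with independent random signs. Khintchine's inequality and monotone convergence give
$$\int_I\Big(\sum_{0<|n|\le N}\sum_m|\Lambda_{n,m}(\chi)|^2\Big)^{1/4}dc\le C\Big(\sum_{0<|n|\le N}\sum_m\|\Lambda_{n,m}\|^2\Big)^{1/4}\le CN^{1/4}.$$
By \eqref{res} we also have $\de^{-1}\nu([c-\de,c+\de])\le C\de\|\chi\|_V^2$. Combining these facts with \eqref{b1} and \eqref{b2},
$$\int_I\big(\de^{-1}\nu([c-\de,c+\de])\big)^{1/4}dc\le C\de^{1/8}N^{1/4}\le C\de^{1/16}.$$
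So $\nu([c-\de,c+\de])\le\de^{6/5}$ outside a subset of $I$ of measure at most $C\de^{1/80}$. The Borel--Cantelli lemma along $\de=2^{-k}$ gives \eqref{thin} with $\gamma=1/5$ for almost every $c\in I$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

In this section $\ka=\va$ is small and $|\xi|\le R$. Constants may depend on $A,c,t_0,t_1,\gamma,R$. Choose $\rho\in(0,1)$ and $k\in(0,1)$ so that $c$ is holomorphic in the $3\rho$-neighborhood of $[t_0,t_1]$ and
$$\im c(t+\sigma)\le-k|\im\sigma|\qquad\text{for }t\in[t_0,t_1+\rho],\ \sigma\in\mathcal D:=\{|\sigma|\le\rho,\ \varsigma\im\sigma\le0\}.$$
This is possible because $\varsigma c'>0$. Write $\sigma_\de=-i\varsigma\de$ and $Q(w)=c(w)\hA(c(w))$. For real $r$ we have
\begin{equation}\label{dist}
|c(t+\sigma_\de)-r|\ge C^{-1}\big(\de+|c(t)-r|\big).
\end{equation}
By \eqref{rep} and \eqref{reg}, it follows that for $j=0,1$ and $0<\de\le\rho/2$,
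\begin{equation}\label{Qbd}
|Q(t+\sigma_\de)|\le C+C\int\frac{d\tr\nu(r)}{\de+|c(t_j)-r|}\le C\de^{\gamma-1}\qquad\text{if }0\le t-t_j\le2\de .
\end{equation}

\begin{lemma}\label{le-M}
The matrices $M_\de=\int_{t_0}^{t_1}Q(t+\sigma_\de)\,dt$ converge to a limit $M$ satisfying \eqref{LZ}, and $|M_\de-M|\le C\de^\gamma$.
\end{lemma}

\begin{proof}
Since $Q$ is holomorphic, $\pa_\de M_\de=-i\varsigma\big(Q(t_1+\sigma_\de)-Q(t_0+\sigma_\de)\big)$. This is $O(\de^{\gamma-1})$ by \eqref{Qbd}, which gives the convergence and the rate. By \eqref{imag},
$$\im M_\de=O(\de)-\int_\R\Big(\int_{t_0}^{t_1}\frac{r^2\,|\im c(t+\sigma_\de)|}{|c(t+\sigma_\de)-r|^2}\,dt\Big)d\nu(r).$$
By \eqref{dist} and $c'\neq0$, the inner integral is bounded uniformly in $r$ and $\de$. It tends to $0$ if $r\notin c([t_0,t_1])$. If $r=c(t_*)$ with $t_0<t_*<t_1$, the substitution $t=t_*+\de x$ shows that it tends to $\pi r^2/|c'(t_*)|$. By \eqref{reg}, $\nu$ has no atom at $c(t_0)$ or $c(t_1)$. Dominated convergence gives \eqref{LZ}.
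\end{proof}

For $\sigma\in\mathcal D$, let $U^{\sigma,\theta}$ be the propagator of \eqref{fiber} with coefficient $c(t+\sigma)$ and phase $\theta$. Define
$$G(\sigma;t,\tau)=\int_0^1\langle U^{\sigma,\theta}(t,\tau)1,1\rangle\,d\theta,\qquad
\Delta(t,\tau)=\Big(\int_0^1\|U^{0,\theta}(t,\tau)1-1\|^2d\theta\Big)^{1/2}.$$
For $t_0\le\tau\le t\le t_1+\rho$, Lemma \ref{le-prop} shows that $G$ is continuous on $\mathcal D$, holomorphic in its interior, and bounded by $1$. For real $x$ we have $U^{x,\theta}(t,\tau)=U^{0,\theta-x/\va^2}(t+x,\tau+x)$. Integrating in $\theta$ gives
\begin{equation}\label{shift}
G(x;t,\tau)=G(0;t+x,\tau+x).
\end{equation}
Since $U^{0,\theta}$ is unitary, $\Delta$ is symmetric and satisfies the triangle inequality, and
\begin{gather}
\Delta(t,\tau)^2=2\re\big(1-G(0;t,\tau)\big),\label{DG}\\
|G(0;t,\tau)-G(0;t',\tau')|\le\Delta(t,t')+\Delta(\tau,\tau').\label{Glip}
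\end{gather}
The next lemma provides the continuity in the endpoints.

\begin{lemma}\label{le-chain}
For $j=0,1$ and $0<r\le\rho/2$,
$$m_j(r):=\frac1{2r}\int_{-r}^r\Delta(t_j,t_j+x)\,dx\le C\big(r^{\gamma/2}+\va^{\gamma/5}\big).$$
\end{lemma}

\begin{proof}
Average the inequality $\Delta(t_j,t_j+x)\le\Delta(t_j,t_j+x')+\Delta(t_j+x',t_j+x)$ over $|x|<r$ and $|x'|<r/2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{rec}
m_j(r)\le m_j(r/2)+C\,\Omega(r),\qquad\Omega(r)^2=\sup_{0\le l\le2r}\frac1r\int_{-r}^r\Delta(t_j+l+x,t_j+x)^2\,dx .
\end{equation}
By \eqref{shift} and \eqref{DG}, the last integrand is the boundary value of the nonnegative harmonic function $2\re\big(1-G(\sigma;t_j+l,t_j)\big)$. Put $\de=\max\{r,\va^{1/2}\}$. By \eqref{harn},
$$\Omega(r)^2\le\frac{C\de}r\sup_{0\le l\le2r}|1-G(\sigma_\de;t_j+l,t_j)| .$$
We estimate the right side by \eqref{app2}, applied to $c(t+\sigma_\de)$ with $k\de$ in place of $\de$. The corresponding $\beta$ satisfies $|1-\beta|\le Cl\de^{\gamma-1}$ by \eqref{Qbd}. Therefore
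$$\Omega(r)^2\le C\big(\de^\gamma+\va\,\de^{-1/2}r^{-1/2}+\va^2\de^{-1}r^{-1}\big).$$

If $r\ge\va^{1/2}$, this gives $\Omega(r)\le Cr^{\gamma/2}$. If $\va^{5/4}\le r\le\va^{1/2}$, it gives
$$\Omega(r)^2\le C(\va^{\gamma/2}+\va^{1/8}+\va^{1/4})\le C\va^{\gamma/2}.$$
For $r\le\va^{5/4}$ we use \eqref{period} instead. By the triangle inequality it implies $\Delta(t,\tau)\le C(\va+|t-\tau|/\va)$, so $m_j(r)\le C\va^{1/4}$.

Iterating \eqref{rec} down to the scale $\va^{5/4}$, we conclude that
$$m_j(r)\le C\big(r^{\gamma/2}+\va^{\gamma/4}|\log\va|+\va^{1/4}\big).\qedhere$$
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}]
Let $\de=\va^{1/2}$ and $G(\sigma)=G(\sigma;t_1,t_0)$. Represent $G(\sigma_\de)-G(0)$ by the harmonic measure of $\mathcal D$. By \eqref{hm}, the part of $\pa\mathcal D$ outside $(-\rho/4,\rho/4)$ has mass $O(\de)$. On that interval we use \eqref{shift} and \eqref{Glip}. With Lemma \ref{le-chain}, this gives
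\begin{align*}
|G(\sigma_\de)-G(0)|&\le C\de+\sum_{j=0,1}\int_{-\rho/4}^{\rho/4}\frac{\de\,\Delta(t_j,t_j+x)}{x^2+\de^2}\,dx\\
&\le C\de+C\sum_{j=0,1}\ \sum_{n\ge0,\ 2^n\de\le\rho/2}2^{-n}m_j(2^n\de)\le C\va^{\gamma/5}.
\end{align*}
On the other hand, \eqref{app1} gives $|G(\sigma_\de)-e^{-iM_\de\xi\cdot\xi}|\le C\va^{1/4}$. By Lemma \ref{le-M},
$$|G(0)-e^{-iM\xi\cdot\xi}|\le C\va^{\gamma/5}\qquad\text{for }|\xi|\le R .$$
Since $G(0)$ is the average of $\alpha(t_1,\xi)$ over $\theta$, the theorem follows from \eqref{bloch}.
\end{proof}

\section{Proof of Theorem \ref{thm4}}

Both examples are traveling waves. Let $\varphi(X)=\sum_n\varphi_ne^{2\pi inX}$ be a positive $C^1$ function with $\varphi_0=1$. Let $X(y)$ be the inverse of $y=\int_0^X\varphi$. Put $a(y)=\varphi(X(y))$ and $A(y,s)=a(y-s)$. Then $a$ is $1$-periodic and $a\pa_y=\pa_X$.

We look for a solution $\chi(y-s)$ of \eqref{cell} with $\xi=1$. In terms of the flux $p=a(1+\chi')$, the equation becomes $z\pa_Xp=i(p-\varphi)$. Its periodic solution has Fourier coefficients $p_n=\varphi_n/(1-2\pi nz)$. Since $\int_0^1\chi'\,dy=p_0-1=0$, the function $\chi$ is periodic. Finally $\hA(z)=\int p\,dy=\int p\varphi\,dX$, so
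\begin{equation}\label{tw}
\hA(z)=\sum_{n\in\Z}\frac{|\varphi_n|^2}{1-2\pi nz},\qquad\nu=\sum_{n\ne0}|\varphi_n|^2\,\boldsymbol\delta_{1/(2\pi n)}\quad\text{on }\R\setminus\{0\},
\end{equation}
where $\boldsymbol\delta_r$ is the unit mass at $r$.

\begin{proof}[\textbf{Proof of (i)}]
Take $\varphi=1+\frac12\cos2\pi X$. The formulas for $\hA$ and $\im M$ follow from \eqref{tw} and \eqref{LZ}.

Let $\ell=2$ and $c=1/(2\pi)$. In the moving variable $y-t/\va^2$, equation \eqref{fiber} is autonomous, and
$$\alpha^c_\va(t,\xi)=\big\langle e^{-it\va^{-2}H(\va\xi)}1,1\big\rangle,\qquad H(\eta)=c(-i\pa_y+\eta)a(-i\pa_y+\eta)+i\pa_y .$$
This is an analytic family of self-adjoint operators with domain $H^2(\T)$ and compact resolvent. The equation $H(0)v=0$ reads $-c\pa_X^2v+i\pa_Xv=0$. So $\ker H(0)$ is spanned by $1$ and $e^{2\pi iX}$. Since $H'(0)1=-ica'$,
$$\langle H'(0)1,1\rangle=0,\qquad\langle H'(0)1,e^{2\pi iX}\rangle=-ic\int_0^1\varphi'(X)e^{-2\pi iX}dX=\frac14 .$$
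The form of $H'(0)$ on $\ker H(0)$ is therefore nondegenerate.

By Rellich's theorem \cite[Chapter VII]{Ka}, the eigenvalue $0$ splits into two analytic branches $v_\pm\eta+w_\pm\eta^2+O(\eta^3)$ with analytic orthonormal eigenvectors. The slopes $v_\pm$ are the eigenvalues of the form above, so $v_\pm\ne0$. As $1\in\ker H(0)$, there are constants $k_\pm$ with
$$\alpha_\va^c(t,\xi)=\sum_\pm k_\pm\exp\big(-it(v_\pm\xi/\va+w_\pm\xi^2)\big)+O(\va),$$
locally uniformly in $\xi$. By \eqref{bloch} and the Riemann--Lebesgue lemma, $u_\va(t)\rightharpoonup0$ for $t>0$.
\end{proof}

\begin{proof}[\textbf{Proof of (ii)}]
Take $\varphi=1+2\sum_{j\ge1}b_j\cos(2\pi2^jX)$ with $b_j=2^{-j(k+1)}$. Then $\varphi\ge1/3$ and $A\in C^k$. Define $\va_j$ by $\lm_j:=\va_j^{\ell-2}=(2\pi2^j)^{-1}$, and put $c_j=1-i\va_j^{1/2}$.

By \eqref{tw}, $\nu$ has an atom of mass $b_j^2$ at $\lm_j$. Hence \eqref{imag} gives
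$$\im\big(c_j\hA(\lm_jc_j)\big)\le-b_j^2\,\va_j^{-1/2}\le-\va_j^{2(k+1)(\ell-2)-1/2}\to-\infty .$$
By \eqref{app1}, $\alpha_{\va_j}^{c_j}(1,\xi)\to0$ for every $\xi\ne0$.

Suppose that \eqref{thm1re} held with $\mathcal E=(0,1)$ for all $f$ and $T$. Then $E_\va(1,\hA_0;R,T)\to0$ for all $R,T$. By \eqref{scale}, $E_\va(c,\hA_0;1,1)\to0$ uniformly for $c\in[1/2,2]$. The Poisson kernel with pole $c_j$ concentrates at $c=1$, so
$$\int_{-1}^1\big|\alpha_{\va_j}^{c_j}(1,\xi)-e^{-i\hA_0\xi^2}\big|\,d\xi\to0 .$$
This contradicts $\alpha_{\va_j}^{c_j}(1,\xi)\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} G. Allaire and A. Piatnitski, \emph{Homogenization of the Schr\"odinger equation and effective mass theorems}, Comm. Math. Phys. \textbf{258} (2005), 1--22.

\bibitem{AV} G. Allaire and M. Vanninathan, \emph{Homogenization of the Schr\"odinger equation with a time oscillating potential}, arXiv:math-ph/0510083.

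\bibitem{AM} M. Avellaneda and A. J. Majda, \emph{An integral representation and bounds on the effective diffusivity in passive advection by laminar and turbulent flows}, Comm. Math. Phys. \textbf{138} (1991), 339--391.

\bibitem{BLP} A. Bensoussan, J.-L. Lions and G. Papanicolaou, \emph{Asymptotic Analysis for Periodic Structures}, North-Holland, 1978.

\bibitem{BE} S. Brundobler and V. Elser, \emph{S-matrix for generalized Landau--Zener problem}, J. Phys. A \textbf{26} (1993), 1211--1227.

\bibitem{DS} B. E. Dobrescu and N. A. Sinitsyn, \emph{Comment on ``Exact results for survival probability in the multistate Landau--Zener model''}, arXiv:cond-mat/0505571.

\bibitem{Do} M. Dorodnyi, \emph{Operator error estimates for homogenization of the nonstationary Schr\"odinger-type equations: sharpness of the results}, arXiv:2005.06516.

\bibitem{Fe} J. Feldman, \emph{On the Schr\"odinger and heat equations for nonnegative potentials}, Trans. Amer. Math. Soc. \textbf{108} (1963), 251--264.

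\bibitem{FP} R. Feola and M. Procesi, \emph{Quasi-periodic solutions for fully nonlinear forced reversible Schr\"odinger equations}, J. Differential Equations \textbf{259} (2015), 3389--3447.

\bibitem{Ga} J. B. Garnett, \emph{Bounded Analytic Functions}, Academic Press, 1981.

\bibitem{GN} J. Geng and W. Niu, \emph{Homogenization of locally periodic parabolic operators with non-self-similar scales}, arXiv preprint, 2021.

\bibitem{GS} J. Geng and Z. Shen, \emph{Homogenization of parabolic equations with non-self-similar scales}, Arch. Ration. Mech. Anal. \textbf{236} (2020), 145--188.

\bibitem{GP} K. Golden and G. Papanicolaou, \emph{Bounds for effective parameters of heterogeneous media by analytic continuation}, Comm. Math. Phys. \textbf{90} (1983), 473--491.

\bibitem{HKK} D. W. Hone, R. Ketzmerick and W. Kohn, \emph{Time-dependent Floquet theory and absence of an adiabatic limit}, Phys. Rev. A \textbf{56} (1997), 4045--4054.

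\bibitem{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{Ne} E. Nelson, \emph{Feynman integrals and the Schr\"odinger equation}, J. Math. Phys. \textbf{5} (1964), 332--343.

\bibitem{SW} A. Sagiv and M. I. Weinstein, \emph{Effective gaps in continuous Floquet Hamiltonians}, SIAM J. Math. Anal. \textbf{54} (2022), 986--1021.

\bibitem{Sh} A. V. Shytov, \emph{Landau--Zener transition in a multilevel system. An exact result}, arXiv:cond-mat/0312011.

\bibitem{Si} L. Signing, \emph{Periodic homogenization of Schr\"odinger type equations with rapidly oscillating potential}, arXiv:1410.6645.

\bibitem{Su} T. A. Suslina, \emph{Homogenization of nonstationary Schr\"odinger type equations with periodic coefficients}, arXiv:1508.07641.

\end{thebibliography}

\end{document}
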